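# Critical Current of Randomly Twinned $c$-axis YBCO-Pb Josephson Junctions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $c$-axis critical current of a twinned YBCO-Pb junction is usually taken to be the untwinned value multiplied by the imbalance of the two twin populations. This rule assumes that the phase difference is the same on every twin. We remove that assumption for a junction crossed by narrow, randomly oriented lamellae, and treat the resulting sine-Gordon problem without perturbation theory. We find the critical current, up to constant factors, as a function of imbalance, twin width and junction length. When the imbalance is appreciable we obtain a necessary and sufficient condition for the abundance rule to hold. For long junctions we also find its asymptotically exact leading correction, which is negative and varies as the $4/7$ power of the twin width times a logarithm of the length. In still longer junctions, rare balanced regions make the current fall as the inverse of that logarithm, until it reaches the collective pinning scale.

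## I. Introduction

Josephson tunnelling along the $c$-axis from YBCO into Pb [1] measures the part of the pair amplitude that is even under a $90^\circ$ rotation. O'Donovan, Lumsden, Gaulin and Carbotte [2] showed that the orthorhombic chain band can make this part large even for a nearly $d$-wave gap. The coupling reverses across a twin boundary, as was later observed directly [3]. They proposed that a junction with twin areas $n_+$ and $n_-$ has

$$I_c=\hat m\,I_0,\qquad \hat m=\left|\frac{n_+-n_-}{n_++n_-}\right|, \tag{1}$$

where $I_0$ is the untwinned value. This rule has since been used to infer twin populations from transport [4].

Equation (1) neglects the response of the phase to the alternating current. For periodic patterns that response produces a second harmonic and spontaneous flux [5–7]. Random patterns have been treated numerically [8], and by perturbative and self-consistent expansions about a uniform phase [9]. In an applied field, disorder is known to pin the flux lattice collectively [10,11]. These treatments do not say when Eq. (1) holds for random twins, or what replaces it. An expansion about a uniform phase is not enough, because a long junction fails at its weakest region and the flux released there may be pinned elsewhere.

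Here we answer both questions for independent lamellae of width $w$ and mean imbalance $m$. Let $L$ be the junction length and $\lambda\gg w$ the untwinned Josephson length, and put

$$\epsilon^2=\frac{w}{\lambda m^{3/2}},\qquad X=\frac{L\sqrt m}{\lambda},\qquad \eta=\epsilon^2\ln(2+X).$$

We prove that, up to constant factors,

$$\frac{I_c}{I_0}\asymp\frac{m}{1+\eta}+\left(\frac w\lambda\right)^{2/3}+\left(\frac wL\right)^{1/2}. \tag{2}$$

If $m\gg(w/\lambda)^{2/3}$, then Eq. (1) is asymptotically exact if and only if $\eta\to0$. For long junctions in that regime,

$$1-\frac{I_c}{\hat mI_0}\sim\delta_*\equiv\left[\frac{2(1-m^2)}{A^2}\,\epsilon^2\ln\!\big(X\eta^{1/7}\big)\right]^{4/7}. \tag{3}$$

Here $A$ is a universal constant, defined in Section III, with $2\le A<2.68$.

Some ingredients are familiar. The last term of Eq. (2) is the usual statistical estimate [12], and the exponent $2/3$ is that of collective pinning [10,11]. The optimal-fluctuation problem behind $A$ is of the type introduced by Larkin and Ovchinnikov for tails of the density of states [13]. To our knowledge the first term of Eq. (2), the matching bounds across all regimes, the validity criterion and Eq. (3) are new.

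Section II sets up the model and proves the general lemmas. Section III states the results precisely and derives them. Section IV discusses their consequences and limits.

## II. Formalism

We consider a narrow, uniformly biased junction in zero field:

$$\lambda^2\phi''=s(x)\sin\phi-I/I_0,\qquad \phi'(0)=\phi'(L)=0. \tag{4}$$

The critical current is the largest $I$ for which this static problem has a solution. The chain and plane contributions of Ref. [2] enter only through $I_0$ and $\lambda$.

The junction consists of strips of width $w$, on which the signs $s=\pm1$ are independent with mean $m\in[0,m_0]$. Here $m_0<1$ is fixed. A twin is a run of equal strips. We define

$$\ell=\lambda^{4/3}w^{-1/3},\qquad \Lambda=L/\ell,\qquad \mu=m(\lambda/w)^{2/3}=\epsilon^{-4/3}.$$

All limits are along sequences with $w/\lambda\to0$ and $L/w\to\infty$, and $m$ may vary along the sequence. "With high probability" means with probability tending to one. The letters $c$ and $C$ denote positive constants. Cells and windows always consist of whole strips.

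**Units.** Choose $m_*\in(0,1]$ and measure lengths in units of $\lambda/\sqrt{m_*}$. Then

$$\phi''=J'\sin\phi-r,\qquad r=\frac{I}{m_*I_0},\qquad J(x)=\beta x+N(x),\qquad \beta=\frac m{m_*}, \tag{5}$$

on $[0,X]$, with $J(0)=0$. In this equation $\epsilon$ and $X$ are evaluated with $m_*$ in place of $m$. A strip has width $m_*^2\epsilon^2$. The function $N$ is a centred random walk with variance $(1-m^2)\epsilon^2$ per unit length and steps of at most $2m_*\epsilon^2$.

We call $m_*=m$ *mean units*. We call $m_*=(w/\lambda)^{2/3}$ *Larkin units*; in these $\epsilon=1$, $\beta=\mu$ and the length is $\Lambda$. The critical value of $r$ is written $r_c$.

We use two standard estimates. On an interval of length $t$, at least one strip long, Hoeffding's maximal inequality gives

$$\Pr(\operatorname{osc}N>b)\le2e^{-b^2/(24\epsilon^2t)}. \tag{6}$$

If an event has probability at least $1/2$ under a modified law whose relative entropy is $D$, then its true probability satisfies

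$$\Pr\ge\tfrac14e^{-2D}. \tag{7}$$

**Paths.** We regard $x$ as time and $(\phi,p=\phi')$ as a point on a cylinder. A *path* obeys Eq. (5), except that $p$ may also be lowered at will by a bounded nondecreasing control $\nu$. In terms of $q=p-J\sin\phi$,

$$\phi'=q+J\sin\phi,\qquad dq=-(Jp\cos\phi+r)\,dx-d\nu. \tag{8}$$

These equations make sense for any continuous $J$, and their solutions depend continuously on $J$ in the supremum norm $\|J\|$. A path with $\nu=0$ is a *trajectory*. A path with $p(0)\le0$ and $p(X)>0$ is a *barrier*, that is, an upper solution.

**Lemma 1.**

(i) A barrier at $r\ge0$ implies a static solution at $r$. A static solution at $r$ implies a barrier at every $r'\in[0,r)$.

(ii) $r_c$ is continuous in $J$.

(iii) $\big|\,r_c-|J(X)|/X\,\big|\le2\|J\|^2$.

*Proof.* (i) First suppose $|J'|\le k$. Starting from the barrier, solve
$$-\phi_{n+1}''+k\phi_{n+1}=k\phi_n-J'\sin\phi_n+r$$
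with Neumann conditions. By the maximum principle the sequence decreases, and it stays above any multiple of $2\pi$ lying below the barrier. Its limit is a solution. For continuous $J$, approximate by smooth functions. The barrier persists, and a subsequence of the solutions converges because $\phi(0)$ lies on a circle.

Conversely, at $r'$ follow the given solution by taking $d\nu=(r-r')dx$, and switch the control off for a final length $t$. Then $p(X)=(r-r')t+O(t^2)>0$.

(ii) Barriers persist under small changes of $J$, and limits of solutions are solutions.

(iii) Put $z=\|J\|$. Whenever $|q|\le z$ we have $|Jp\cos\phi|\le2z^2$. A solution has $q(0)=0$ and $|q(X)|\le|J(X)|$. If $r>2z^2$, then $q$ can cross the band $|q|\le z$ only downward, so it stays in the band. Hence $(r-2z^2)X\le|J(X)|$.

If instead $r+2z^2<\gamma<|J(X)|/X$, set $q=-\gamma x$. Integrate $\phi$ backward from $\sin\phi(X)=\operatorname{sgn}J(X)$. Then Eq. (8) gives $d\nu\ge0$, and this path is a barrier. ∎

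Let $\mathcal S(x)$ be the closure of the set of states reached at $x$ by paths with $p(0)\le0$. With any state it contains the vertical ray below that state. Its *mean height* is

$$a(x)=\frac1{2\pi}\int_0^{2\pi}\max\{p:(\phi,p)\in\mathcal S(x)\}\,d\phi .$$

If $a(X)>0$, there is a barrier.

**Lemma 2.** The function $a(x)+rx$ is nondecreasing.

*Proof.* Trajectories are generated by the Hamiltonian $\frac12(q+J\sin\phi)^2+r\phi$. The flow therefore preserves area. For a loop winding once round the cylinder, $\oint p\,d\phi=\oint q\,d\phi$ falls at the rate $2\pi r$. So the flow lowers the signed area of $\mathcal S$ at exactly this rate, and the controls can only enlarge the set. ∎

The next lemma shows how height is gained. It allows a complex drive $Z$, with $Z(0)=0$:
$$\psi''=\operatorname{Im}(e^{i\psi}Z')-r.$$
Solutions depend continuously on $Z$ in the supremum norm, as in Eq. (8).

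**Lemma 3.** There are constants $T_0\ge1$ and $b_0\in(0,1)$ with the following property. Let $\sigma>0$, $T\in[T_0,2T_0]$ and $0\le r\le b_0\sigma^2$, and suppose $|Z-\sigma^2x|\le b_0\sigma$ on $[0,T/\sigma]$. Start from a state with $\psi'\ge\sigma/2$, or from one with $\cos\psi\le0$ and $\psi'\ge-\sigma$. Then the set reachable at $T/\sigma$ has mean height at least $\sigma$.

*Proof.* By rescaling we may take $\sigma=1$. For $Z=x$ and $r=0$ the equation is that of a pendulum. The saddle at the origin has stable and unstable manifolds $\psi'=\mp2\sin(\psi/2)$.

Take the initial phase in $[-\frac14,2\pi-\frac14]$. In both cases the ray below the initial state contains the vertical segment of half-length $1/4$ centred on the stable manifold. These segments form a compact family of transversals.

By the inclination lemma [14], at all large times their images contain arcs uniformly close to any given compact arc of the unstable manifold. Over $[-\frac14,2\pi-\frac14]$ that manifold has mean height $(4/\pi)\cos\frac18>1.2$. Continuous dependence gives the result for small $b_0$. ∎

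We also use Lemma 3 in a moving frame. Given $(\phi_0,p_0)\in\mathcal S(x_0)$, measure $x$ from $x_0$ and set

$$\theta=\phi_0-\pi+p_0x-\tfrac12rx^2,\qquad \psi=\phi-\theta,\qquad Z=\int_0^xe^{i\theta}dJ .$$

Then $\psi''=\operatorname{Im}(e^{i\psi}Z')$, with initial state $(\pi,0)$. Hence

$$|Z-\sigma^2x|\le b_0\sigma\ \text{ on }[0,T/\sigma]\quad\Longrightarrow\quad a(x_0+T/\sigma)\ge p_0+\sigma-rT/\sigma. \tag{9}$$

For upper bounds on the current we must exclude all static solutions, including those that contain pinned flux. The following lemma does this by limiting the field that can build up.

**Lemma 4.** There are constants $K$ and $C_*$, and a function $\rho(\epsilon)$ tending to zero with $\epsilon$, with the following property. Suppose $0\le\beta\le1$ and $C_*\epsilon^{4/3}\le r\le2$. Then for any fixed $x_0$, the probability that some trajectory with $p(0)=0$ has $p(x_0)>K$ is at most $\rho(\epsilon)$.

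*Proof.* Let $K_0$ be a large constant. For a level $v\ge K_0-1$ define

$$P_v=\sqrt{v^2-2\beta\cos\phi},\qquad u=p-P_v,\qquad W=P_vu/v .$$

Both $P_v/v$ and $v/P_v$ lie in $[0.9,1.1]$. Differentiating along a trajectory gives

$$W'=\frac{P_v}v\,(N'\sin\phi-r)+\frac{\beta u^2\sin\phi}{vP_v}. \tag{10}$$

In the band $|W|\le\sqrt r$, the terms without $N'$ sum to at most $-r/2$.

Introduce the angle $\Theta=\omega\int_0^\phi d\phi/P_v$, with $\omega$ chosen so that $\Theta(2\pi)=2\pi$. In the band, $|\Theta'-\omega|\le2\sqrt r$. Write $(P_v/v)\sin\phi=\sum_nF_ne^{in\Theta}$. This function is smooth uniformly in $v$, so $\sum(1+|n|)|F_n|\le C$.

Starting from a point $x_1$, put

$$Y(x)=\sum_n(1+|n|)|F_n|\sup_{x_1\le x'\le x}\left|\int_{x_1}^{x'}e^{in\omega y}\,dN(y)\right| .$$

A *step* ends after length $T=r^{-1/2}$, or earlier if $Y$ reaches $\sqrt r/16$. We call it *full* in the first case and *short* in the second. Condition on the strips up to and including the one containing $x_1$. Doob's inequality bounds the mean of $Y(x_1+T)$ by $C\epsilon\sqrt T$. So the step is short with conditional probability at most $\pi_0=C\epsilon r^{-3/4}$.

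Consider any part of a step during which a trajectory stays in the band. There $\Theta-\omega x$ has variation at most $2$. Integration by parts bounds the integrated noise term of Eq. (10) by $2Y\le\sqrt r/8$. This holds for all trajectories at once.

Thus a trajectory starting with $W\le0$ has $W\le\sqrt r/8$ throughout the step. At the end of a full step it has $W\le-3\sqrt r/8$. In terms of levels, it stays below $P_{v+\sqrt r/4}$, and it ends a full step below $P_{v-\sqrt r/4}$.

Start with $v=K_0$. Raise $v$ by $\sqrt r/4$ after a short step. Lower it by the same amount after a full step, but never below $K_0$. Every trajectory with $p(0)=0$ is then below $P_v$ at the start of each step.

If $p(x_0)>K\equiv K_0+3$, the current excursion of $v$ above $K_0$ has lasted at least $n_0=\lceil4/\sqrt r\rceil$ steps. An excursion lasts $n$ steps only if at least half of them are short. This has conditional probability at most $\zeta^n$, where $\zeta=2\sqrt{\pi_0}$. Choose $C_*$ so that $\zeta\le1/2$.

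On average at most three steps start in any interval of length $T$. An excursion that began more than $kT$ before $x_0$ has lasted at least $k-1$ steps. The probability in question is therefore at most

$$3\sum_{k\ge0}\zeta^{\max(k-1,n_0)}\le Cn_0\zeta^{n_0}.$$

If $r\le\epsilon^{2/3}$, then $n_0\ge\epsilon^{-1/3}$. Otherwise $\zeta\le C\epsilon^{1/4}$. In either case the bound tends to zero. ∎

We call a window *blocking* if every trajectory that enters it with $p\le K$ leaves it with $p<-K$.

**Lemma 5.** Assume the conditions of Lemma 4. Suppose each of a set of disjoint windows has an event, depending only on its own strips, that makes it blocking. Let $\bar n$ be the expected number of these events that occur. Then a static solution exists with probability at most $4\rho(\epsilon)+4/\bar n$.

*Proof.* Call a window *spoiled* in either of two cases:

- some trajectory with $p(0)=0$ enters it with $p>K$;
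- some trajectory with $p(X)=0$ leaves it with $p<-K$.

By Lemma 4 and reflection, this has probability at most $2\rho$. It is independent of the window's own strips. One unspoiled blocking window excludes all static solutions.

By Chebyshev's inequality, more than $\bar n/2$ of the events occur, except with probability $4/\bar n$. By Markov's inequality, fewer than $\bar n/2$ of those windows are spoiled, except with probability $4\rho$. ∎

## III. Results

Let $\mathcal C$ be the set of $h\in L^2(\mathbb R)$ for which

$$\ddot y+\tfrac12y^2\le1+h \tag{11}$$

has a continuous solution on the whole line, in the sense of distributions. We define

$$A=\inf\{\|h\|_2:\ h\notin\mathcal C\}.$$

**Theorem 1.** Suppose $\ln(2+\Lambda)=o(\ell/w)$. Then the ratio of the two sides of Eq. (2), and its reciprocal, are bounded in probability.

**Theorem 2.**

(a) If $\Lambda\to0$ or $\eta\to0$, then $I_c/(\hat mI_0)\to1$ in probability.

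(b) If $\mu\to\infty$ and $\eta\ge\eta_0>0$, then $I_c\le(1-c)\hat mI_0$ with high probability, where $c>0$ depends on $\eta_0$.

(c) If $\eta\to0$ and $L\ge\ell$, then $[1-I_c/(\hat mI_0)]/\delta_*\to1$ in probability.

We prove Theorem 2 first, working in mean units.

### The bottleneck

For $r=1\mp\delta$, put
$$t=\delta^{1/4}x,\qquad \phi=\frac\pi2+\sqrt\delta\,y,\qquad M(t)=\delta^{-3/4}N(x).$$
Equation (5) becomes

$$\ddot y=\pm1-\frac{1-\cos\sqrt\delta y}{\delta}+\dot M\cos\sqrt\delta y. \tag{12}$$

The upper sign and $\delta\to0$ lead to Eq. (11). We need three facts about that inequality.

First, solutions with $\|h\|_2\le3$ have $|y|,|\dot y|\le C$. To see this, multiply by a bump $f\ge0$ with $\ddot f^2/f$ bounded, and integrate by parts. This bounds $y$ in $L^2$ on every unit interval. Locally $y$ is a concave function plus a function bounded in $C^1$, and the pointwise bounds follow. The same argument works for any bounded set of $h$. By compactness $\mathcal C$ is closed, so the infimum defining $A$ may be taken over smooth, compactly supported $h$.

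Second, $A\ge2$. Given $\|h\|_2\le2$, the decaying solution of $\ddot z-z=h$ has $|z|\le1$. Then $y=z-1$ satisfies Eq. (11).

Third, $A<2.68$. Take $f=\operatorname{sech}^2kt$ and $h=-\gamma f$. Multiplying Eq. (11) by $f$ and minimizing over $y$ gives
$$\gamma\int f^2\le\int f+\int\frac{\ddot f^2}{2f}.$$
This reads $\|h\|_2\le\sqrt{3/k}\,(1+8k^4/5)$, and the right side is less than $2.68$ at $k=0.55$.

**Lemma 6.** Fix $A'<A$. There are $R,b,\delta_1>0$ with the following property. Let $\delta\le\delta_1$, and let the rescaled length be at least $10R$. Suppose that on every interval of length $4R$ the increment of $M$ stays within $b$ of the primitive of some $h$ with $\|h\|_2\le A'$. Suppose also that $h=0$ will do on the two end intervals. Then $r_c\ge1-\delta$.

*Proof.* Choose $\kappa\in[\frac12,1)$ with $A'<A\kappa^{7/8}$. By scaling, $\ddot y+y^2/2\le\kappa+h$ is solvable whenever $\|h\|_2\le A'$.

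Cover the junction by intervals of length $2R'$ that overlap by halves, with $R'\in[R,2R]$. On each take such a solution $y_i$ for its own $h_i$. On the two end intervals take $y_i=(t-t_i)^2/2R'^2$, where $t_i$ is the midpoint.

Add to $y_i$ the primitive of the residual $M-\int h_i$. This replaces $h_i$ by $\dot M$. It changes $y_i$ by $O(bR)$ and $\dot y_i$ by at most $b$.

Join these functions with a partition of unity varying on the scale $R$. Convexity of $y^2$ and the uniform bounds give a function $\bar y$ with

$$\ddot{\bar y}+\tfrac12\bar y^2\le\kappa+\dot M+O(bR+1/R).$$

Take $R$ large and then $b$ small. The error is then below $(1-\kappa)/2$. The slope of $\bar y$ is at most $-1/4R$ at the left end and at least $1/4R$ at the right end.

Finally put $y=\bar y+z$, where $z$ has zero initial data and
$$\ddot z+2\dot z+z=\dot M(\cos\sqrt\delta y-1).$$
While $|z|,|\dot z|\le1$, integration by parts shows that the primitive of the right side oscillates by $O(\delta)$ on unit intervals. The Green function decays exponentially, so $z,\dot z=O(\delta)$ everywhere.

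For small $\delta$ it follows that $\ddot y\le1-y^2/2+\dot M\cos\sqrt\delta y$. Since $(1-\cos\sqrt\delta y)/\delta\le y^2/2$, this is a barrier for Eq. (12). ∎

**Lemma 7.** Let $h$ be smooth with compact support, and suppose $\ddot y+y^2/2=\pm1+h$ has no solution on the whole line. There are $R,b,\delta_1>0$ such that, for $\delta\le\delta_1$ and $r=1\mp\delta$, the window $|t|\le R$ is blocking whenever $|M-\int h|\le b$ on it.

*Proof.* Take $b\le1$. Let $\Delta=\delta^{3/4}(M-\int h)$ and $\tilde q=p-\Delta\sin\phi$. In the original variable $x$,

$$\tilde q'=(1+\delta h)\sin\phi-r-\Delta\,p\cos\phi .$$

We have $|\Delta p\cos\phi|\le\frac14(1-\sin\phi)+2\Delta^2p^2$. So for $p$ in a fixed bounded range and small $\delta$,

$$\tilde q'\le C\delta-\tfrac14(1-\sin\phi). \tag{13}$$

Suppose $\tilde q=-\sigma$ at some point, where $C_1\delta^{3/4}\le\sigma\le2K+4$ and $C_1$ is large. While $\tilde q\in[-2\sigma,-\sigma/2]$, the phase moves monotonically with speed between $\sigma/4$ and $3\sigma$. Over a length $\tau$ this gives
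$$\int(1-\sin\phi)\,dx\ge c\tau\min(1,\sigma^2\tau^2).$$

For $\tau=C_2\max(\sigma,\sigma^{-1/3})$ with $C_2$ large, the right side exceeds $8\sigma$. For $C_1$ large and $\delta$ small, $C\delta\tau<\sigma/2$. By Eq. (13), $\tilde q$ therefore reaches $-2\sigma$ within $\tau$, without first reaching $-\sigma/2$.

Now sum over doublings of $\sigma$. From $\tilde q\le-C_1\delta^{3/4}$ the trajectory reaches $-(2K+4)$ within a length $C\delta^{-1/4}$. It cannot then return to $-(K+2)$, so it leaves with $p<-K$. By reflection, a trajectory with $\tilde q\ge C_1\delta^{3/4}$ far enough from the left end must have entered with $p>K$.

Hence a trajectory that violates blocking has $|\dot y|\le C$ on $|t|\le R-C$. Integrating Eq. (13) bounds $\int(1-\sin\phi)\,dt/\delta$ on unit intervals. So $y$ is bounded there as well, after a shift of $\phi$ by a multiple of $2\pi$.

If the lemma were false, we could let $R\to\infty$ and $b,\delta\to0$ along such trajectories. A subsequence would converge locally to a solution of $\ddot y+y^2/2=\pm1+h$ on the whole line, which is a contradiction. ∎

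### Proof of Theorem 2

*Part (a).* Suppose $\Lambda\to0$ with $\mu^2\Lambda$ bounded. In Larkin units $\|J\|\to0$ in probability. Also $|J(\Lambda)|/\Lambda=\hat m(\lambda/w)^{2/3}$ is of order $\Lambda^{-1/2}$, by the central limit theorem. Lemma 1(iii) gives the claim.

After passing to subsequences, the remaining case has $\eta\to0$ and $\mu^2\Lambda=m^2L/w\to\infty$. Then $\hat m/m\to1$, and we must show that $r_c\to1$ in mean units.

- If $X\to0$, this follows from Lemma 1(iii).
- If $X$ has a positive finite limit, then $\|J-x\|\to0$ and Lemma 1(ii) applies.
- If $X\to\infty$, fix a small $\delta$. By Eq. (6), with high probability the hypothesis of Lemma 6 holds with $h=0$ on every interval. Thus $r_c\ge1-\delta$. The equation $\ddot y+y^2/2=-1$ has no solution on the whole line. So Lemmas 7 and 5, with $h=0$, give $r_c\le1+\delta$.

*Part (b).* Fix a smooth, compactly supported $h\notin\mathcal C$ and a small $\delta$. In one window, change the strip means to $m(1+\delta h)$. The relative entropy is at most $C\delta^{7/4}/\epsilon^2$. Under the new law, the event of Lemma 7 has probability tending to one.

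By Eq. (7), its true probability is at least $c(2+X)^{-1/2}$, provided $\delta^{7/4}$ is small compared with $\eta_0$. The number of windows is proportional to $X$, and $X\to\infty$. Lemma 5 gives $r_c\le1-\delta$ with high probability.

*Part (c).* Put $n_*=X\eta^{1/7}$ and $\delta=\vartheta\delta_*$, with $\vartheta>0$ fixed. Since $L\ge\ell$, we have $X\ge\epsilon^{-2/3}$, and so $n_*\ge cX^{4/7}$. It follows that $\delta\asymp\eta^{4/7}$ and that the rescaled length is $n_*^{1+o(1)}$. The variance of $M$ per unit $t$ is

$$\tau^2=(1-m^2)\epsilon^2\delta^{-7/4}=\frac{A^2}{2\vartheta^{7/4}\ln n_*}.$$

We use the moderate deviation principle for random walk paths [15]. Suppose $\tau\to0$ and the steps of $M$ are $o(\tau^2)$. Then on a fixed interval $M$ obeys a large deviation principle in the supremum norm, with speed $\tau^{-2}$ and rate $\frac12\int\dot M^2$. Here the steps are $O(\delta\tau^2)$, so the principle applies.

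If $\vartheta<1$, choose a smooth, compactly supported $h\notin\mathcal C$ with $\vartheta^{7/4}\|h\|_2^2<A^2$. The event of Lemma 7 has probability at least
$$n_*^{-\vartheta^{7/4}\|h\|_2^2/A^2+o(1)}.$$
The expected number of blocking windows diverges, and Lemma 5 gives $r_c\le1-\delta$.

If $\vartheta>1$, choose $A'<A$ with $\vartheta^{7/4}A'^2>A^2$. On a fixed interval, consider the event that $M$ is at distance at least $b/2$ from every primitive with $\|h\|_2\le A'$. Its probability is at most $n_*^{-1-c}$. Cover the junction by overlapping intervals of length $8R$. A union bound verifies the hypothesis of Lemma 6, and the two end conditions hold because $\tau\to0$. Hence $r_c\ge1-\delta$.

Both conclusions hold with high probability. Finally, $\hat m/m-1$ is of order at most $\epsilon/\sqrt X\le\epsilon^{4/3}$, while $\delta_*\ge c\epsilon^{8/7}$. So $m$ may be replaced by $\hat m$. ∎

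### Balanced regions

We next prove that, if $\mu\to\infty$ and $\eta\ge\eta_0$, then with high probability in mean units

$$\frac c{1+\eta}\le r_c\le C\left(\frac1\eta+\epsilon^{4/3}\right). \tag{14}$$

For the lower bound, divide the junction into cells of length between $T_0$ and $2T_0$. Call a cell *good* if $\operatorname{osc}N\le b_0$ on it. By Eq. (6), a cell is bad with probability at most $2e^{-c/\epsilon^2}$. So with high probability the first cell is good and no run of bad cells is longer than $n=\lceil C\eta\rceil$.

Take $r=\min\{b_0,1/[4T_0(n+1)]\}$. Since $(\pi,0)\in\mathcal S(0)$, Lemma 3 gives $a\ge1$ after the first cell. It gives the same after any good cell entered with $a\ge1/2$. Between these points, Lemma 2 limits the loss to $1/2$. Thus

$$a(x)\ge\tfrac12\quad\text{everywhere beyond the first cell}, \tag{15}$$

and a barrier exists.

For the upper bound, take a window of length $R\approx(4K+5)/r$, and measure $J$ from its left end. Suppose $|J|\le b=r/(2K+6)$ throughout the window. Equation (8) gives $q'\le-r/2$ for $|q|\le K+2$, so the window is blocking.

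For unbiased strips this event is the confinement of a simple random walk. Its probability is at least $c\exp(-C\epsilon^2R/b^2)$. On the event, the likelihood ratio of the true law to the unbiased law is at least $\exp[-C(R+b)/\epsilon^2]$. Under the conditions of Lemma 4 we therefore have

$$\Pr(\text{the event occurs})\ge\exp[-C/(r\epsilon^2)]. \tag{16}$$

Take $r=C'(1/\eta+\epsilon^{4/3})$ with $C'$ large. If $r\le2$, the bound (16) exceeds $(2+X)^{-1/2}$, and $R\le C\ln(2+X)$. Lemma 5 then applies with $\bar n\to\infty$. If $r>2$, Theorem 2(b) already gives the bound.

### The pinning floor

We now assume $\Lambda\to\infty$ and $\ln\Lambda=o(\ell/w)$, and work in Larkin units. We show that $r_c$ is bounded away from zero in probability. When $\mu\to\infty$ we need only treat $\eta\ge\mu$, since otherwise Eq. (14) or Theorem 2(a) suffices.

Let $p_1\ge C_3(1+\mu)$, with $C_3$ large. Choose $p_2$ with $p_1+\ln\Lambda\ll p_2\ll\ell/w$. This is possible for $p_1=O(1+\mu)$, because $\mu\le(\ell/w)^{1/2}$.

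Apply Eq. (9) with $\sigma=1$, $r\le1$ and $p_0\in[p_1,p_2]$. The drive is
$$Z=\mu\int e^{i\theta}dx+\int e^{i\theta}dN.$$
Integration by parts bounds the first term by $C\mu/p_0\le b_0/2$. As $p_0\to\infty$ with $p_0w/\ell\to0$, the invariance principle shows that the second term converges to a complex Brownian motion. That process has full support. So for $C_3$ large, the event in Eq. (9) has conditional probability at least some constant $\pi_1>0$.

In successive cells use a state with $p_0=\xi_k\equiv\min(a,p_2)$. Lemma 2 and Eq. (9) give

$$\xi_{k+1}\ge\min\{p_2,\ \xi_k+\mathbf 1_{\rm success}-rT\}.$$

For $r\le\pi_1/4T_0$, the increments $\mathbf 1_{\rm success}-rT$ are bounded by $1$. They have conditional mean at least $\pi_1/2$ while $\xi_k\ge p_1$. The exponential supermartingale bound now applies. Once $a$ has reached $2p_1$, it later falls below $p_1$ at a cell boundary with probability at most

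$$e^{-cp_1}+\Lambda e^{-c(p_2-p_1)}. \tag{17}$$

It remains to reach the height $2p_1$. There are two cases.

*Bounded $\mu$.* Take $p_1$ to be a large constant, so that (17) is as small as desired. Lemma 2 gives $a\ge-1$ for $x\le1/r$. Use Lemma 3 with $\sigma=2p_1$, taking either $(\psi,Z)=(\phi,J)$ or $(\psi,Z)=(\phi+\pi,-J)$, whichever makes $\cos\psi\le0$. By the invariance principle, each attempt succeeds with probability bounded below. For small enough $r$ there are so many attempts in $x\le1/r$ that failure is as unlikely as desired.

*Diverging $\mu$, with $\eta\ge\mu$.* Take $p_1=C_3(1+\mu)$ and return to mean units. The bias is now $O(1/\mu)$ and the target height is $O(\sqrt\mu)$. The length is at least $\exp(\mu^{5/2})-2$.

The initial stretch of length $\exp(\mu^{9/4})$ has its own value of $\eta$, close to $\mu^{3/4}$. So Eq. (15) holds throughout that stretch with high probability.

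Starting from a height between $1/2$ and the target, use Eq. (9) with $\sigma=b_0/12$. Change the strip means in one cell to $2m\sigma^2\cos\theta$. The phase $\theta$ varies by $O(1/\mu)$ across a strip, so under the new law

$$Z=\sigma^2x+\sigma^2\int_0^xe^{2i\theta}dy+o(1).$$

Since $\theta'$ is monotone and at least $1/4$, the integral is at most $6$ in modulus. The event in Eq. (9) therefore has probability tending to one under the new law.

The relative entropy is at most $C/\epsilon^2=C\mu^{3/2}$. By Eq. (7), a gain of $\sigma/2$ has true conditional probability at least $\exp(-C\mu^{3/2})$. The target needs $O(\sqrt\mu)$ consecutive gains, which have probability at least $\exp(-C\mu^2)$. The initial stretch allows at least $c\mu^{-1/2}\exp(\mu^{9/4})$ attempts, so with high probability one succeeds.

In both cases the bound (17) then gives $a>0$ at the far end, and hence a barrier.

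### Proof of Theorem 1

In Larkin units the right side of Eq. (2) is
$$\frac\mu{1+\eta}+1+\Lambda^{-1/2}.$$
Every sequence has a subsequence of one of four types.

*1. $\Lambda\to0$ and $\mu^2\Lambda$ is bounded.* The proof of Theorem 2(a) shows that $\sqrt\Lambda\,r_c$ converges, along a further subsequence, to the modulus of a Gaussian of unit variance.

*2. $\mu\to\infty$ and $\mu^2\Lambda\to\infty$.* If $\eta\to0$, use Theorem 2(a). If $\eta\ge\eta_0$, then $\Lambda\to\infty$. Combine Eq. (14), Theorem 2(b) and the pinning floor.

*3. $\mu$ is bounded and $\Lambda\to\infty$.* The pinning floor gives the lower bound. For the upper bound take $m_*=G(w/\lambda)^{2/3}$, with $G$ a large constant, and $r=1$. Then $\beta\le1$ and $\epsilon=G^{-3/4}$. The bound (16) is a fixed positive number, and the number of windows diverges. Lemma 5 gives
$$\limsup\Pr\big[I_c/I_0>G(w/\lambda)^{2/3}\big]\le4\rho(G^{-3/4}),$$
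which tends to zero as $G\to\infty$.

*4. $\mu\to\mu_0<\infty$ and $\Lambda\to\Lambda_0\in(0,\infty)$.* By Lemma 1(ii), $r_c$ converges in law to its value for $J=\mu_0x+B(x)$, where $B$ is Brownian motion. That value is finite by Lemma 1(iii). We must show that it is almost surely positive.

At $r=0$ the flow carries the circle $p=0$ to a simple loop with $\oint p\,d\phi=0$. If the loop has a point with $p>0$, there is a barrier for small positive $r$. Otherwise the loop is the circle $p=0$ itself. Linearizing about $\phi=0$ then shows that zero is a Neumann eigenvalue of $-d^2/dx^2+J'$.

Now $B$ is a Brownian bridge plus an independent Gaussian multiple of $x$. The second term shifts the discrete spectrum rigidly. So a zero eigenvalue has probability zero. ∎

## IV. Conclusions

The abundance rule of Ref. [2] is the leading term in one regime of a wider law. For $m\gg(w/\lambda)^{2/3}$ it holds precisely when $\eta\ll1$. In a long junction it overestimates the current by the fraction $\delta_*$, so an imbalance inferred from transport is too small by the same fraction.

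When $\eta\gg1$, the current is set by the longest nearly balanced region. It then scales as $m^{5/2}\lambda/(w\ln X)$ until it meets the floor $(w/\lambda)^{2/3}$. Equal twin populations therefore do not cancel the current. For random twins in a long junction, the remainder is much larger than the $(w/\lambda)^2$ of a periodic array [6,7].

As an illustration, $w=0.1\,\mu$m and $\lambda=100\,\mu$m give $\ell=1$ mm and $(w/\lambda)^{2/3}=0.01$. A millimetre junction with a 3:1 twin ratio has $\eta\approx6\times10^{-3}$, and Eq. (3) suggests a correction of about two percent. This supports the use of Eq. (1) in Ref. [2]. At the same length, a current of order one percent of $I_0$ would not by itself show any bias between the twin orientations.

These results have limits. We have not determined the constant factors in Eq. (2), and $A$ is characterized exactly but only bracketed numerically. The restriction on $\Lambda$ in Theorem 1 excludes only exponentially long junctions, and it leaves room for a critical current density that vanishes at infinite length [16]. The model assumes parallel independent lamellae, uniform bias, local electrodynamics and no thermal activation. It omits any additional order at twin boundaries [17] or at the surface [12].

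## References

[1] A. G. Sun, D. A. Gajewski, M. B. Maple and R. C. Dynes, Phys. Rev. Lett. **72**, 2267 (1994).

[2] C. O'Donovan, M. D. Lumsden, B. D. Gaulin and J. P. Carbotte, Phys. Rev. B **55**, 9088 (1997); cond-mat/9607125.

[3] K. A. Kouznetsov *et al.*, Phys. Rev. Lett. **79**, 3050 (1997).

[4] P. V. Komissinski *et al.*, Europhys. Lett. **57**, 585 (2002); cond-mat/0106559.

[5] A. J. Millis, Phys. Rev. B **49**, 15408 (1994).

[6] R. G. Mints, Phys. Rev. B **57**, R3221 (1998); M. Moshe and R. G. Mints, arXiv:0711.0294.

[7] A. Buzdin and A. E. Koshelev, Phys. Rev. B **67**, 220504 (2003).

[8] R. G. Mints and I. Papiashvili, cond-mat/0006219 and cond-mat/0101085.

[9] A. Zyuzin and B. Spivak, Phys. Rev. B **61**, 5902 (2000); A. C. Yuan, Y. Vituri, E. Berg, B. Spivak and S. A. Kivelson, arXiv:2305.15472.

[10] V. M. Vinokur and A. E. Koshelev, Sov. Phys. JETP **70**, 547 (1990).

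[11] R. Fehrenbacher, V. B. Geshkenbein and G. Blatter, Phys. Rev. B **45**, 5450 (1992).

[12] R. Haslinger and R. Joynt, J. Phys.: Condens. Matter **12**, 8179 (2000); cond-mat/9907021.

[13] A. I. Larkin and Yu. N. Ovchinnikov, Sov. Phys. JETP **34**, 1144 (1972).

[14] J. Palis and W. de Melo, *Geometric Theory of Dynamical Systems* (Springer, 1982), Ch. 2.

[15] A. A. Mogul'skii, Theory Probab. Appl. **21**, 300 (1976).

[16] L. Balents and S. H. Simon, Phys. Rev. B **51**, 6515 (1995); cond-mat/9409101.

[17] M. Sigrist, K. Kuboki, P. A. Lee, A. J. Millis and T. M. Rice, Phys. Rev. B **53**, 2835 (1996).
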